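\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Irr}{\operatorname{Irr}}

\title{Splitting fields of real representations\\ by counting pairs of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Pasechnik's theorem that an irreducible character of a
finite group of exponent $n$ which is afforded over $\mathbb{R}$ is afforded over
$\mathbb{Q}(\zeta_n)\cap\mathbb{R}$. The proof counts pairs of non-orthogonal
lines over a finite field. It needs no induction theorem, and it yields Serre's
induction theorem for real representations as a by-product.
\end{abstract}

\section{Introduction}

Throughout, $G$ is a finite group, $n$ is its exponent, $\zeta_s:=e^{2\pi i/s}$,
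and $E:=\mathbb{Q}(\zeta_n)\cap\mathbb{R}$. Brauer proved that every complex
representation of $G$ can be written over $\mathbb{Q}(\zeta_n)$, see
\cite[(10.3)]{Is}. The subject of this note is the real counterpart of that
result, due to Pasechnik \cite{Pa}.

\begin{theorem}\label{mainthm}
If $\chi\in\Irr(G)$ has Frobenius--Schur indicator $\nu_2(\chi)=1$, then
$m_E(\chi)=1$, and $\chi$ is the character of a representation of $G$ over $E$.
\end{theorem}

The proofs in \cite{Pa} and \cite[Sect.~4.4]{RT} both rest on Serre's induction
theorem \cite{Se71}, which writes $\chi$ as an integral combination of characters
induced from real representations of degree at most $2$. We observe that a
congruence is enough, and that a single explicit representation provides it. This
representation has a basis indexed by the pairs of non-orthogonal lines in a
reduction of $\chi$ to a finite field $\mathbb{F}_q$. Counting fixed pairs shows
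that its character is congruent to $\chi$ modulo $q-1$. Swapping the two lines
shows that it can be written over $E$.

Let us state the standard facts that we use. By the Frobenius--Schur theorem
\cite[Ch.~4]{Is}, $\nu_2(\chi)=1$ means that $\chi$ is afforded by real matrices,
which may be taken to be orthogonal. In particular, $\chi$ takes its values in
$E$. The \emph{Schur index} $m_E(\chi)$ is then the least $m\geq1$ for which
$m\chi$ is afforded over $E$, and by \cite[(10.2)]{Is}
\begin{equation}\label{schur}
m_E(\chi)\mid[\theta,\chi]\qquad\text{for every character $\theta$ afforded over $E$,}
\end{equation}
where $[\theta,\chi]:=\frac1{|G|}\sum_{g\in G}\theta(g)\overline{\chi(g)}$.
We also use the Nullstellensatz over $\mathbb{Z}$: a field which is finitely
generated as a ring is finite \cite[Thm.~4.19]{Ei}.

The same construction gives, in a few more lines, Serre's theorem itself. This is
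not needed for Theorem~\ref{mainthm}.

\begin{theorem}[Serre]\label{indthm}
Every character of $G$ afforded over $\mathbb{R}$ is an integral combination of
characters induced from real representations of degree at most $2$ of subgroups
of $G$.
\end{theorem}

\section{Proof of Theorem~\ref{mainthm}}\label{mainproof}

Let $\rho:G\to\mathrm{O}_d(\mathbb{R})$ afford $\chi$. Put $m:=m_E(\chi)$ and
$N:=m|G|$.

We first reduce $\rho$ to a finite field. Let $k$ be the quotient, by a maximal
ideal, of the subring of $\mathbb{C}$ generated by $\zeta_N$, $1/N$ and the
entries of all the $\rho(g)$. Then $k$ is a finite field, of order $q$ say. As
$N\neq0$ in $k$, the polynomial $x^N-1=\prod_{j=1}^N(x-\zeta_N^j)$ has distinct
roots in $k$. So reduction embeds $\langle\zeta_N\rangle$ in $k^*$, and
$N\mid q-1$. Extend the inverse of this embedding to a homomorphism
$\omega:k^*\to\mathbb{C}^*$.

The reduced matrices define an action of $G$ on $W:=k^d$ which preserves the dot
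product $v\cdot w=\sum_j v_jw_j$. Let $Y:=\{(v,w)\in W\times W : v\cdot w=1\}$, and
\[
U:=\{f:Y\to\mathbb{C}\ :\ f(a^{-1}v,aw)=\omega(a)f(v,w)
\text{ for all $a\in k^*$, $(v,w)\in Y$}\}.
\]
The group $G$ acts on $U$ by $(gf)(v,w):=f(g^{-1}v,g^{-1}w)$. Denote the
character of $U$ by $\theta$.

If $L,L'$ are non-orthogonal lines (one-dimensional subspaces, possibly equal) of
$W$, then $Y\cap(L\times L')$ is a single free orbit of $k^*$ acting by
$(v,w)\mapsto(a^{-1}v,aw)$. The functions in $U$ supported on this orbit form a
one-dimensional space $U_{L,L'}$. These orbits partition $Y$, so
\begin{equation}\label{decomp}
U=\bigoplus_{(L,L')}U_{L,L'},\qquad gU_{L,L'}=U_{gL,gL'}.
\end{equation}

\begin{lemma}\label{count}
For each $g\in G$, the number $(\theta(g)-\chi(g))/N$ is an algebraic integer.
\end{lemma}
\begin{proof}
As $g^N=1$, the space $W$ is the direct sum of the eigenspaces
$W_a:=\ker(g-a)$, $a\in k^*$. Put $d_a:=\dim W_a$. The characteristic polynomial
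of $g$ on $W$ is the reduction of that of $\rho(g)$, so
$\chi(g)=\sum_a d_a\,\omega(a)$.

Since $g$ preserves the dot product, $W_a\perp W_b$ unless $ab=1$. As the dot
product is non-degenerate, it pairs $W_a$ perfectly with $W_{a^{-1}}$. Thus a
non-orthogonal pair $(L,L')$ is fixed by $g$ exactly when $L\subseteq W_a$ and
$L'\subseteq W_{a^{-1}}$ for some $a$, and then $g$ acts on $U_{L,L'}$ as
$\omega(a)$. For a given $a$ with $d_a>0$ there are $1+q+\dots+q^{d_a-1}$ choices
of $L=kv$. For each of them there are $q^{d_a-1}$ choices of $L'$, one for every
solution $w\in W_{a^{-1}}$ of $v\cdot w=1$. Hence \eqref{decomp} gives
\[
\theta(g)=\sum_{a\,:\,d_a>0}q^{d_a-1}(1+q+\dots+q^{d_a-1})\,\omega(a).
\]
As $q\equiv1\pmod N$, the coefficient of $\omega(a)$ is congruent to $d_a$
modulo $N$.
\end{proof}

\begin{lemma}\label{swap}
The character $\theta$ is a sum of characters induced from real representations
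of degree at most $2$ of subgroups of $G$.
\end{lemma}
\begin{proof}
Put $(Jf)(v,w):=\overline{f(w,v)}$. As the dot product is symmetric and
$\overline{\omega(a^{-1})}=\omega(a)$, this defines an antilinear involution $J$
of $U$. It commutes with $G$ and interchanges $U_{L,L'}$ with $U_{L',L}$. Its
fixed space $U^J$ satisfies $U=U^J\oplus iU^J$, and so is a real representation
with character $\theta$. By \eqref{decomp},
\[
U^J=\bigoplus_{\{L,L'\}}(U_{L,L'}+U_{L',L})^J,
\]
the sum being over unordered pairs. The summands have real dimension $1$ or $2$
and are permuted by $G$. The sum over one $G$-orbit is induced from the action of
the stabiliser of one summand on that summand.
\end{proof}

\begin{lemma}\label{plane}
A real representation of degree at most $2$ of a subgroup of $G$ can be written
over $E$.
\end{lemma}
\begin{proof}
In degree $1$ the image lies in $\{\pm1\}$. In degree $2$ we may take the image
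to be orthogonal. It is then generated by the rotation $r$ through $2\pi/s$, for
some $s\mid n$, and possibly a reflection $t$. If $s\leq2$, the image is diagonal
with entries $\pm1$ in a suitable basis. Otherwise choose a vector $u\neq0$,
fixed by $t$ if $t$ is present. We have $r+r^{-1}=cI$ with
$c:=\zeta_s+\zeta_s^{-1}\in E$, and $tr=r^{-1}t$. So in the basis $u,ru$,
\[
r=\begin{pmatrix}0&-1\\1&c\end{pmatrix},\qquad
t=\begin{pmatrix}1&c\\0&-1\end{pmatrix}.\qedhere
\]
\end{proof}

A representation induced from one over $E$ is again over $E$. So $\theta$ is
afforded over $E$ by Lemmata~\ref{swap} and~\ref{plane}, and $m\mid[\theta,\chi]$
by \eqref{schur}. On the other hand, since $[\chi,\chi]=1$, the rational number
\[
\frac{[\theta,\chi]-1}{m}=\sum_{g\in G}\frac{\theta(g)-\chi(g)}{N}\,\overline{\chi(g)}
\]
is an algebraic integer by Lemma~\ref{count}, and hence an integer. Therefore
$m\mid1$, which proves Theorem~\ref{mainthm}.\qed

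\section{Proof of Theorem~\ref{indthm}}

Let $A$ be the group of virtual characters of $G$, and $B\leq A$ the subgroup
generated by the induced characters in the statement. The construction of
$\theta$ and Lemmata~\ref{count} and~\ref{swap} use neither the irreducibility of
$\chi$ nor the value of $m$. So, for any $\chi$ afforded over $\mathbb{R}$ and
any $m\geq1$, they give $\theta\in B$ such that
\[
\frac{[\theta-\chi,\psi]}{m}
=\sum_{g\in G}\frac{\theta(g)-\chi(g)}{m|G|}\,\overline{\psi(g)}\in\mathbb{Z}
\qquad\text{for all $\psi\in\Irr(G)$.}
\]
That is, $\chi\in B+mA$. The image of $\chi$ in the finitely generated abelian
group $A/B$ is thus divisible by every $m\geq 1$, so it is zero.\qed

\section{Related work and remarks}

Besides Serre's theorem, the proof in \cite{Pa} uses the Brauer--Speiser theorem
and a criterion \cite[(10.9)]{Is} on Sylow subgroups. It is reported there that
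Guralnick and Navarro found Theorem~\ref{mainthm} independently, by a similar
method which avoids \cite{Se71}; we know their argument only from that report.
Rumynin and Taylor \cite{RT} extend Theorems~\ref{mainthm} and~\ref{indthm} to
antilinear representations.

Two of our steps have counterparts in \cite{Pa}. One is the use of \eqref{schur},
which comes from the usual proof of Brauer's theorem. The other is
Lemma~\ref{plane}, which is proved there for $4\mid n$, with a remark on how to
remove this hypothesis. What replaces the induction theorem is the representation
$U$ together with Lemmata~\ref{count} and~\ref{swap}. We have not seen this
argument elsewhere. It uses no Sylow theory, no Clifford theory, and no reduction
to a special class of groups.

The idea behind $U$ comes from the topological approach to Brauer induction of
Snaith \cite{Sn} and, most closely, Symonds \cite{Sy}, who takes an equivariant
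Euler characteristic of the projective space of a representation, with its
tautological line bundle. For orthogonal versions of explicit Brauer induction
see \cite{NS}. We replace Euler characteristics by numbers of points modulo
$q-1$, so that no topology is needed. Passing to a finite quotient of a finitely
generated ring is a standard device, see \cite{Se09}.

If $\chi$ is an arbitrary irreducible character, one can omit $w$ and use the
functions on $W\setminus\{0\}$ with $f(a^{-1}v)=\omega(a)f(v)$. They form a
monomial representation, familiar as a constituent of the Weil representation of
$\GL_d(k)$, with character $\sum_a\frac{q^{d_a}-1}{q-1}\,\omega(a)$. The argument
of Section~\ref{mainproof}, with $\mathbb{Q}(\zeta_n)$ in place of $E$ and
without Lemmata~\ref{swap} and~\ref{plane}, then proves Brauer's splitting field
theorem. The second vector $w$ is there to supply the involution $J$, and this is
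where the symmetry of the invariant form, that is, the hypothesis
$\nu_2(\chi)=1$, enters.

\end{document}
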